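# Sharp $\ell^p$ decay and level sets for the lattice Klein–Gordon equation in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Klein–Gordon equation on $\mathbb Z^d$, $d\ge2$, with arbitrary positive mass and couplings. We determine, up to constants, the size of the level sets of its fundamental solution and all its $\ell^p$ norms, logarithmic factors included. On $\mathbb Z^2$ this proves the $\ell^p$ decay bound conjectured by Mielke and Patz, and shows that the true decay is strictly faster for $3<p<\infty$. In contrast with the planar theorem of Borovyk and Goldberg, the rates depend on the couplings when $d=3,4$. On $\mathbb Z^3$ the uniform rate is $t^{-9/8}$ if one coupling is the sum of the other two, and $t^{-7/6}$ otherwise.

## 1. Introduction

Fix $d\ge2$ and $\omega,\lambda_1,\dots,\lambda_d>0$. The discrete Klein–Gordon equation is $q_{tt}+Hq=0$, where
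$$Hq(x)=\omega^2q(x)-\sum_j\lambda_j\big(q(x+e_j)+q(x-e_j)-2q(x)\big).$$
Put $M=\omega^2+2\sum\lambda_j$, $E(k)=M-2\sum\lambda_j\cos k_j$ and $\gamma=\sqrt E$. For smooth periodic $\eta$ let
$$I(t,x,\eta)=\frac1{(2\pi)^d}\int_{\mathbb T^d}e^{i(k\cdot x-t\gamma(k))}\eta(k)\,dk,\qquad G_t(x)=I(t,x,1).$$
Since $H^{\pm1/2}$ have summable kernels, $\|G_t\|_p$ is comparable to the $\ell^1\to\ell^p$ norm of the solution operator $(q,q_t)(0)\mapsto(q,q_t)(t)$. Also $\|I(t,\cdot,\eta)\|_p\lesssim_\eta\|G_t\|_p$. Implied constants may depend on $d,\omega,\lambda,p$, but not on $t$ or $x$.

### Known results

* Borovyk and Goldberg [BG] proved $\|G_t\|_\infty\lesssim t^{-3/4}$ for $d=2$ and all parameters. They obtained $t^{-5/6}$ when $x/t$ is at distance at least $\delta$ from four cusps, and $t^{-1}$ when it is at distance at least $\delta$ from the whole caustic. The dependence on $\delta$ is not quantified.
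* For $\omega=\lambda_j=1$, Cuenin and Ikromov [CI] found the sharp uniform rates $t^{-7/6}$ for $d=3$ and $t^{-3/2}\log t$ for $d=4$.
* For the isotropic wave equation, after work of Schultz [S] and Bi, Cheng and Hua [BCH], You and Zhan [YZ] proved the sharp uniform rate $t^{-(2d+1)/6}$ for all $d\ge5$. They note that their proof also covers Klein–Gordon.
* For $2<p<\infty$, the bounds in [BG, CI] come from interpolating between $\ell^2$ and $\ell^\infty$. Mielke and Patz [MP] improved on interpolation in one dimension. Their conjecture for $d=2$, as recorded in [BG, §2.1], is decay $t^{-\alpha_p}$ with $\alpha_p=\min\big(\frac{p-2}p,\frac{3p-5}{4p}\big)$.

### Results

Call the couplings *resonant* if $d=3$ and one $\lambda_j$ is the sum of the other two. Define three exponents:

| case | $\sigma$ | $p_*$ | $\kappa$ |
|---|---|---|---|
| $d=2$ | $3/4$ | $7$ | $3/4$ |
| resonant | $9/8$ | $29/5$ | $9/8$ |
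| all other cases | $(2d+1)/6$ | $4+\frac2{d-2}$ | $(d+1)/3$ |

**Theorem 1 (level sets).** Let
$$n_t(\tau)=t^{-d}\,\#\{x\in\mathbb Z^d:|G_t(x)|>\tau t^{-d/2}\},\qquad \mathcal N(\tau)=\min\big(\tau^{-4},\ t^{(p_*-4)/6}\tau^{-p_*}\big).$$
There are $c,C>0$ such that for all large $t$,
$$n_t(\tau)\le C\mathcal N(\tau)\quad(\tau>0),\qquad n_t(c\tau)\ge c\,\mathcal N(\tau)\quad(1\le\tau\le t^{d/2-\sigma}).$$

**Theorem 2 (all norms).** For $t\ge2$,
$$\|G_t\|_p\asymp \mathcal L_p(t)\cdot\begin{cases}t^{-\frac d2+\frac dp},&1\le p\le4,\\ t^{-\frac{3d-1}6+\frac{3d-2}{3p}},&4\le p\le p_*,\\ t^{-\sigma+\frac\kappa p},&p_*\le p\le\infty.\end{cases}$$
Here $\mathcal L_p(t)=(\log t)^{1/p}$ if $p\in\{4,p_*\}$. If $d=4$ and $\lambda_1+\lambda_2=\lambda_3+\lambda_4$ after some relabelling, then $\mathcal L_\infty(t)=\log t$. In all other cases $\mathcal L_p=1$.

For $d=2$ the decay exponent is therefore
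$$\min\Big(1-\frac2p,\ \frac56-\frac4{3p},\ \frac34-\frac3{4p}\Big).$$
It equals $\alpha_p$ for $2\le p\le3$ and is larger for $3<p<\infty$.

To my knowledge, the new content is Theorem 1, Theorem 2 for $2<p<\infty$, and the classification of uniform rates by couplings for $d=3,4$. The case $p=\infty$, $d\ge5$ is a direct extension of [YZ], and the case $p\le2$ is easy.

Standard normal forms also make the planar estimates of [BG] quantitative. For $d=2$ let $V=\nabla\gamma(\{\det D^2\gamma=0\})$ be the caustic and $V_3\subset V$ its four cusps. Put $d_2=\min(1,\operatorname{dist}(x/t,V))$ and $d_3=\min(1,\operatorname{dist}(x/t,V_3))$.

**Theorem 3.** For $d=2$ and $t\ge1$,
$$|I(t,x,\eta)|\lesssim_\eta\min\Big\{t^{-3/4},\ t^{-5/6}d_3^{-1/6},\ t^{-1}\big(d_3^{-1/2}+d_3^{-1/8}d_2^{-1/4}\big)\Big\}.$$

**Corollary 4.** Let $d=2$ and $s>3$. For sufficiently small data in $\ell^1\times\ell^1$, the equation $q_{tt}+Hq=\pm|q|^{s-1}q$ has a global solution with
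$$\|q(t)\|_p\lesssim\|G_t\|_p\big(\|q(0)\|_1+\|q_t(0)\|_1\big),\qquad2\le p\le\infty.$$

In [BG] the rate $t^{-3/4}$ requires $s>10/3$. The results of [CI] reach somewhat lower powers, with slower rates.

**Method.** We separate variables with one auxiliary integration, as in [YZ] and [Ch]. Unlike [YZ], we keep the oscillation in the auxiliary variable; compare the local analysis in [C]. The problem then reduces to the joint sublevel sets of two explicit functions on the torus. The idea that competing caustics govern the moments of a wave field goes back to Berry [Be].

In Sections 2–6, $t$ is large.

## 2. Reduction to one variable

### 2.1 Separation of variables

Let $C_0=2+\sup|\nabla\gamma|$ and $\mathcal V=[0,C_0]^d$. Choose $U=[u_-,u_+]\subset(0,\infty)$ containing $[\omega^2,2M]$ in its interior, with $u_-C_0^2/\lambda_j^2\le1/2$ for all $j$. Let $\varphi\ge0$ be smooth, supported in $U$, and equal to $1$ on $[\omega^2,2M]$. By stationary phase at $u=E$,
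$$t^{1/2}\int e^{-it(u+E)/(2\sqrt u)}\varphi(u)\,du=e^{-it\sqrt E}\,m_t(E),$$
where $m_t$ converges in $C^\infty([\omega^2,2M])$ to a nowhere vanishing function.

Let $K_t$ be the kernel with multiplier $e^{-it\gamma}m_t(E)$. Each of $K_t,G_t$ is the convolution of the other with a sequence of bounded $\ell^1$ norm. Hence their $\ell^p$ norms are comparable, and so are their weak $\ell^p$ norms for $1<p<\infty$. The integral formula for Bessel functions gives
$$|K_t(x)|=t^{1/2}\Big|\int e^{it\Phi_0(u)}\prod_jJ_{|x_j|}(t\lambda_j/\sqrt u)\,\varphi(u)\,du\Big|,\qquad\Phi_0=-\frac{u+M}{2\sqrt u}.\tag{1}$$
Integration by parts in $k$ shows that $K_t(x)=O(|x|^{-N})$ for every $N$ when $|x|_\infty>C_0t-1$. It therefore suffices to study
$$F(v)=t^{d/2}\,|K_t(\lfloor tv_1\rfloor,\dots,\lfloor tv_d\rfloor)|,\qquad v\in\mathcal V,$$
with respect to Lebesgue measure on $\mathcal V$.

### 2.2 The Bessel factors

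For an interval $I$ write $\|b\|_I=\sup_I|b|+\operatorname{Var}_Ib$. This norm is submultiplicative. For real $n\ge0$ and $r>0$ put
$$\vartheta(n,r)=\int_0^r(1-n^2/\zeta^2)_+^{1/2}\,d\zeta.$$
For $r\ge n$ this equals $\sqrt{r^2-n^2}-n\arccos(n/r)$.

**Lemma 5.** Let $n\ge0$ be an integer and $\varrho=1-n^2/r^2$.

(a) If $r>n$ and $r\varrho^{3/2}\gtrsim1$, then
$$J_n(r)=(2\pi r)^{-1/2}\varrho^{-1/4}\sum_\pm a_\pm(r)e^{\pm i(\vartheta(n,r)-\pi/4)},$$
where $|a_\pm(r)-1|+\operatorname{Var}_{[r,\infty)}a_\pm\lesssim(r\varrho^{3/2})^{-1}$.

(b) If $r\asymp t$, then $|J_n(r)|+t^{1/3}|J_n'(r)|\lesssim t^{-1/3}\exp\big(t^{-1/3}(r-n)\big)$.

*Proof.* (a) This is the Liouville–Green approximation. Put $f=r^2-n^2$ and regard $W=f^{1/4}J_n$ as a function of $\vartheta$. Bessel's equation becomes $W''+W=\mathcal QW$ with $\mathcal Q=r^2f^{-2}-\frac54r^4f^{-3}$. The integral of $|\mathcal Q|\,d\vartheta$ over $[r,\infty)$ is $O(r^2f^{-3/2})=O((r\varrho^{3/2})^{-1})$. Define
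$$a_\pm=\sqrt{\pi/2}\,(W\mp iW')e^{\mp i(\vartheta-\pi/4)}.$$
Then $|a_\pm'|\lesssim|\mathcal Q|(|a_+|+|a_-|)$. The classical asymptotics for fixed $n$ give $a_\pm\to1$ as $r\to\infty$. Apply Gronwall's inequality.

(b) In $2\pi J_n(r)=\int_{-\pi}^\pi e^{i(r\sin k-nk)}dk$, shift $k$ to $k-it^{-1/3}$. The integrand is then $O(\exp(t^{-1/3}(r-n)-ct^{2/3}k^2))$. Differentiation in $r$ adds a factor $O(|k|+t^{-1/3})$. ∎

Fix $v\in\mathcal V$ and put
$$h=t^{-2/3},\quad\nu_j=v_j^2/\lambda_j^2,\quad\rho_j(u)=1-u\nu_j,\quad\rho=\min_j\rho_j,\quad\vartheta_j(u)=\vartheta(tv_j,t\lambda_j/\sqrt u).$$
Replacing $tv_j$ by $\lfloor tv_j\rfloor$ changes $\rho_j$ by $O(1/t)$. It changes $\vartheta_j$ by a monotone function bounded by $\pi/2$. Use Lemma 5(a) where $\rho_j\ge h$. Where $\rho_j<h$ we have $\vartheta_j=O(1)$ and use Lemma 5(b). This gives
$$J_{\lfloor tv_j\rfloor}(t\lambda_j/\sqrt u)=t^{-1/2}\sum_\pm b_j^\pm(u)e^{\pm i\vartheta_j(u)},$$
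where, for all intervals $I\subset U$ and all $l\ge0$,
$$\|b_j^\pm\|_I\lesssim\sup_I\max(\rho_j,h)^{-1/4},\qquad\|b_j^\pm\|_I\lesssim h^{-1/4}e^{-cl}\ \text{ if }\rho_j\le(1-l)h\text{ on }I.\tag{2}$$
Consequently
$$F(v)\le t^{1/2}\sum_{\varepsilon\in\{\pm1\}^d}\Big|\int_Ue^{it\Phi_\varepsilon}\varphi\prod_jb_j^{\varepsilon_j}\,du\Big|,\qquad t\Phi_\varepsilon=t\Phi_0+\sum_j\varepsilon_j\vartheta_j.\tag{3}$$
The phases satisfy
$$\Phi_\varepsilon'=-\frac{g_\varepsilon}{4u^{3/2}},\qquad g_\varepsilon(u)=u-M+2\sum_j\varepsilon_j\lambda_j\sqrt{(\rho_j(u))_+}.$$

### 2.3 Flat intervals

Call an interval of length $\delta\in2^{\mathbb Z}$ *flat* for $g$ if $|g^{(m)}|\le t^{-1}\delta^{-m-1}$ on it for $0\le m\le4$. The following form of van der Corput's lemma is in the spirit of [ACK].

**Lemma 6.** Let $g$ be real and smooth on a compact interval $I$. Suppose that $g,g',\dots,g^{(5)}$ change sign $O(1)$ times.

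(a) If $|g|\lesssim(t|J_0|)^{-1}$ on an interval $J_0\subset I$, then $J_0$ contains a flat interval of comparable length.

(b) If $\Phi'=ag$ with $a$ real and $\|1/a\|_I\lesssim1$, then there is a flat interval $J\subset I$ with $|\int_Ie^{it\Phi}b|\lesssim|J|\,\|b\|_I$.

*Proof.* Split $I$ into $O(1)$ pieces on which there are no sign changes.

(a) On any interval $J$ within a piece, $|g^{(m+1)}|$ is monotone for $m\le3$. It is therefore at most $6|J|^{-1}\sup_J|g^{(m)}|$ on the middle third of $J$. Apply this four times, starting from the longest piece of $J_0$. Then shrink the interval by a constant factor.

(b) On each piece $|g|$ is monotone. Let $J_0$ be the longest subinterval that starts at the endpoint where $|g|$ is least and satisfies $t|J_0|\sup_{J_0}|g|\le1$. On the rest of the piece $|g|\ge(t|J_0|)^{-1}$. Integrate by parts there, estimate trivially on $J_0$, and apply (a). ∎

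For $R\in\{1,2,4,\dots\}$ with $R\le t^{1/3}$ let
$$I_R=\{u\in U:\rho\ge h,\ R\le\rho^{-1/2}<2R\},\qquad w=\prod_j\rho_j^{-1/4}.$$
Then $|I_R|\lesssim R^{-2}$. Since $|\rho_j'|\le|\rho'|$ and $\rho_j\ge\rho$, each $\rho_j$ varies by a bounded factor on $I_R$.

Define $X_{R,\delta}(v)=t^{1/2}\delta\sup_{I_R}w$ if $I_R$ contains an interval of length $\delta$ that is flat for some $g_\varepsilon$. Otherwise put $X_{R,\delta}(v)=0$. Let $X_R=\sup_\delta X_{R,\delta}$.

**Proposition 7.** $F\lesssim\sum_RX_R$.

*Proof.* On $I_R$, the function $g=g_\varepsilon$ and its first five derivatives are analytic and semialgebraic of complexity bounded in terms of $d$. They therefore change sign $O(1)$ times. By (2) and Lemma 6(b), the contribution of $I_R$ to (3) is $O(X_R)$.

Suppose that $\rho<h$ somewhere in $U$. Then $|\rho'|\asymp1$, and $\rho(u_*)=h$ at a point with $u_*-u_-\gtrsim1$. Consider the intervals $U\cap(u_*+[lh,(l+1)h])$, $l=0,1,\dots$. By (2), the amplitude in (3) has norm $O(e^{-cl}w(u_*))$ on the $l$-th one.

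We have $|g(u)-g(u_*)|\lesssim|u-u_*|^{1/2}$. So replacing $g$ by $g(u_*)$ changes $t\Phi_\varepsilon$ by a function of variation $O((1+l)^{1/2})$ on the $l$-th interval. Absorb this change into the amplitude. The trivial bound and integration by parts then show that $\{\rho<h\}$ contributes
$$O\big(t^{1/2}w(u_*)\delta_*\big),\qquad\delta_*=\min\big(h,(t|g(u_*)|)^{-1}\big).$$
On $[u_*-\delta_*,u_*]$ we have $w\asymp w(u_*)$ and $|g|\lesssim(t\delta_*)^{-1}$, because $h^{1/2}=(th)^{-1}$. This interval is covered by $O(1)$ of the $I_R$. Lemma 6(a) finishes the proof. ∎

## 3. Where flat intervals can occur

Given $u\in I_R$ and $\varepsilon$, define $k\in[0,\pi]^d$ by $\cos k_j=\varepsilon_j\sqrt{\rho_j}$. Write
$$c_j=\cos k_j,\quad s_j=\sin k_j=\sqrt u\,v_j/\lambda_j,\quad y_j=1/c_j,\quad z_j=c_j+1/c_j.$$
The map $k_j\mapsto z_j$ is injective. Define odd functions $f_m$ on $\{|z|\ge2\}$ by $f_m(z_j)=s_j^{2m}c_j^{1-2m}$, and put
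$$P_m=\sum_j\lambda_jf_m(z_j),\qquad A=E-P_1=M-\sum_j\lambda_jz_j,\qquad B=P_2.$$
Direct computation gives
$$\frac{dz_j}{dk_j}=s_j^3y_j^2,\qquad f_2'(z_j)=1+3y_j^2,\qquad|y_i^2-y_j^2|\ge|z_i^2-z_j^2|.\tag{4}$$
Also $f_m(z)=z^{2m-1}+O(|z|^{2m-3})$, and $f_m'(z)\asymp z^{2m-2}$ for large $|z|$.

In these variables
$$g_\varepsilon=u-E(k),\qquad ug_\varepsilon'=g_\varepsilon+A,\qquad u^mg_\varepsilon^{(m)}=-C_mP_m\quad(m\ge2),$$
with constants $C_m>0$. Only lengths $\delta\lesssim R^{-2}$ occur. For these set
$$\alpha=t^{-1}\delta^{-2},\qquad\beta=t^{-1}\delta^{-3},\qquad L=t^{1/3}R\delta.$$
Then
$$\beta=R^3L^{-3},\qquad\alpha\lesssim RL^{-3},\qquad L\lesssim t^{1/3}/R.\tag{5}$$
If $u$ lies in a flat interval of length $\delta$ in $I_R$, then $|u-E(k)|\le(t\delta)^{-1}$, and $k$ belongs to
$$S=S_{R,\delta}=\big\{k:\ R\le\max|y_j|<2R,\ |A|\le C\alpha,\ |P_m|\le Ct^{-1}\delta^{-m-1}\ (m=2,3,4)\big\}.$$
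On $S$ we have $|B|\lesssim\beta$ and
$$|A|+R^{-2}|P_2|+R^{-4}|P_3|\lesssim t^{-1}(R\delta)^{-4}.\tag{6}$$

**Lemma 8.** On the set where all $c_j\ne0$, the map $k\mapsto(A,B)$ is a submersion at each of its zeros. On the same set, $A,P_2,\dots,P_{d+1}$ have no common zero.

*Proof.* Put $T_j=\tan^2k_j$, so that $P_m=\sum\lambda_jc_jT_j^m$. If $A=0$, then $P_1=E>0$. If moreover $dA$ and $dB$ are dependent, then by (4) all nonzero $T_j$ have one value $T$. Hence $B=TP_1\ne0$.

For the second claim, expand the polynomial $T\prod_{T_i\ne0}(1-T/T_i)$, which vanishes at every $T_j$. This expresses $P_1$ as a linear combination of $P_2,\dots,P_{d+1}$. ∎

**Lemma 9.** Suppose $\lambda_1=\lambda_2+\dots+\lambda_d$ and $\varepsilon=\pm(1,-1,\dots,-1)$. Put
$$\xi_j=\rho_j/\rho_1-1,\qquad m_1=\sum\lambda_j\xi_j,\qquad m_2=\sum\lambda_j\xi_j^2.$$
If $u\in I_R$, $R$ is large enough and $\max|\xi_j|$ is small enough, then
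$$R^{-1}|P_1|\lesssim|m_1|+m_2\lesssim R^{-3}|P_2|+R^{-5}|P_3|,\qquad|m_1|\lesssim R^{-3}|P_2|+m_2.$$

*Proof.* Expand $(1-\rho_j)^m\rho_j^{1/2-m}$ about $\rho_1$. The constant terms cancel, so
$$\pm\rho_1^{m-1/2}P_m=(m-\tfrac12)\Big[(1+o(1))m_1-\big(\tfrac{2m+1}4+o(1)\big)m_2\Big]$$
as $\rho_1+\max|\xi_j|\to0$. The limiting linear forms for $m=2,3$ are independent. ∎

**Large $R$ and $L$.** We choose small constants $\eta_0,\eta_1$ and then large constants $R_0,L_0$. Suppose $R>R_0$ and $L>L_0$. After splitting $S$ into $d!$ parts and relabelling, assume $|z_1|\ge\dots\ge|z_d|$. By (5), on $S$,
$$\Big|\sum\lambda_j(z_j/R)\Big|+\Big|\sum\lambda_j(z_j/R)^3\Big|\lesssim R^{-1}+L^{-3}.\tag{7}$$
In particular $|z_1|\asymp|z_2|\asymp R$. Put
$$A'=M-\sum_{j\ge3}\lambda_jz_j,\qquad Q=\lambda_1z_1+\lambda_2z_2=A'-A.$$
For $d\le3$ we divide $S$ further. When $d=3$, write $D=|z_1|-|z_3|$.

* **Region I:** $d=2$, or $d=3$ and $|z_3|\le\eta_0R$. Here (7) forces $\lambda_1=\lambda_2$ and $z_1z_2<0$. Since $f_m$ is odd, the mean value theorem gives
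$$P_m=\zeta_mQ+\lambda_3f_m(z_3),\qquad\zeta_m\asymp R^{2m-2}.\tag{8}$$
The last term is absent if $d=2$, and the constants do not depend on $\eta_0$.
* **Region II:** $d=3$, $|z_3|>\eta_0R$ and $D>\eta_1R$.
* **Region III:** $d=3$ and $D\le\eta_1R$. Here (7) forces $\varepsilon\cdot\lambda=0$. This region therefore occurs only for resonant couplings, and Lemma 9 applies after relabelling.

If $d=2$, then (8) gives $M=A+Q=O(\alpha+\beta R^{-2})=O(RL^{-3})$. Thus
$$d=2,\quad R>R_0,\quad S\ne\emptyset\quad\Longrightarrow\quad L^3\lesssim R.\tag{9}$$
This is trivially true for $L\le L_0$ as well.

## 4. The upper bound in Theorem 1

Write $p=4+2\theta$, $d\mu_j=|y_j|^{1+\theta}dk_j$ and $\mu=\prod\mu_j$. By the definition of $X_{R,\delta}$,
$$X_{R,\delta}(v)^p\lesssim\alpha^{-p/2}\delta^{-1}\sum_\varepsilon\int_{I_R}w^p\,\mathbf 1\{k\in S,\ |u-E(k)|\le(t\delta)^{-1}\}\,du.$$
For fixed $u$ and $\varepsilon$ we have $dv\asymp w^{-2}dk$, and $w^{p-2}dk=d\mu$. Integrate over $v$, change variables to $k$, and do the $u$ integral first. This gives
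$$\|X_{R,\delta}\|_p^p\lesssim\alpha^{-1-\theta}\mu(S).\tag{10}$$

**Lemma 10.** Let $\theta>0$. Let $\mathcal J$ be a set of $n\ge1$ indices, and put $\mu_{\mathcal J}=\prod_{\mathcal J}\mu_j$ and $A_{\mathcal J}=M-\sum_{\mathcal J}\lambda_jz_j$. For $a>0$,
$$\mu_{\mathcal J}\{R\le\max_{\mathcal J}|y_j|<2R,\ |A_{\mathcal J}|\le a\}\lesssim R^{n\theta}\min(1,a/R).$$
Consequently, for $0<q<\min(1,n\theta)$,
$$\int_{\max_{\mathcal J}|y_j|<2R}|A_{\mathcal J}|^{-q}\,d\mu_{\mathcal J}\lesssim R^{n\theta-q}.\tag{11}$$

*Proof.* We have $\mu_j\{|y_j|<2R\}\lesssim R^\theta$. Choose $s_0>0$ so small that $\max_{\mathcal J}s_j<s_0$ implies $R=1$ and $A_{\mathcal J}\ge\omega^2/2$. That part of the set is empty unless $a\gtrsim1$, in which case the bound is trivial.

On the rest, integrate first in the variable with the largest $|y_j|$. It has $s_j\ge s_0$, so $d\mu_j\asymp R^{\theta-1}dz_j$ by (4). This proves the first bound. Dyadic summation in $a$ and $R$ gives (11). ∎

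For $\theta>0$ define $\Gamma=\mu(S)/(R^{d\theta-1}\alpha)$. Lemma 10 gives $\Gamma\lesssim1$, and (10) becomes
$$\|X_{R,\delta}\|_p^p\lesssim t^{\theta/3}R^{(d-2)\theta-1}L^{2\theta}\,\Gamma.\tag{12}$$

**Lemma 11.** Let $p$ be close to $p_*$ and $L\ge1$. If $R\le R_0$, then $\Gamma\lesssim L^{-3}$. For all $R$,
$$\Gamma\lesssim\begin{cases}L^{-3/2},&d\ge4,\\ L^{-12/5},&d=3,\text{ not resonant},\\ L^{-12/5}+\min(L^{-3/2},R^{1/2}L^{-3}),&\text{resonant}.\end{cases}$$

*Proof.* We may assume that $L$ is large. If $R\le R_0$, then $\alpha,\beta\lesssim L^{-3}$. Lemma 8 and compactness give $\mu(S)\lesssim\alpha\beta$, as required.

Let $R>R_0$ and $d\ge3$. Slice $S$ by fixing $k_3,\dots,k_d$ and the value $A=a$. Then $(z_1,z_2)$ lies on the line $Q=A'-a$, and $d\mu_1d\mu_2\asymp R^{2\theta-2}dz_1\,da$. Along this line, where $|z_1|\asymp|z_2|\asymp R$, (4) gives
$$|dB/dz_1|=3\lambda_1|y_1^2-y_2^2|\gtrsim R\min_\pm|z_1\pm z_2|.\tag{13}$$
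Suppose that in some part of $S$ the slices have length
$$\ell\lesssim R\big(\beta R^{-2}|Q|^{-1}\big)^q,\qquad0<q<\min(1,(d-2)\theta).\tag{14}$$
Since $\int_{|a|\le C\alpha}|A'-a|^{-q}da\lesssim\alpha|A'|^{-q}$, estimate (11) shows that this part contributes $O(L^{-3q})$ to $\Gamma$.

*The case $d\ge4$.* On the line, $z_1\pm z_2$ are affine in $z_1$ with fixed nonzero slopes. The only exception is that $z_1+z_2=Q/\lambda_1$ is constant when $\lambda_1=\lambda_2$. The points where a nonconstant one of these functions has modulus below $(\beta/R)^{1/2}$ form a set of length $O((\beta/R)^{1/2})$. On the remaining $O(1)$ intervals, use (13) and $|B|\lesssim\beta$. We get
$$\ell\lesssim(\beta/R)^{1/2}+\min\big(R,\beta/(R|Q|)\big)\lesssim(\beta/|Q|)^{1/2}.$$
This is (14) with $q=1/2$. That value is allowed because $(d-2)\theta$ is close to $1$.

*The case $d=3$, Region I.* Here (13) gives $\ell\lesssim\min(R,\beta/(R|Q|))$. So (14) holds with $q=4/5$, which is allowed because $\theta$ is close to $1$ or to $9/10$.

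*The case $d=3$, Regions II and III.* Here $d\mu\asymp R^{3\theta-3}dz$. A subset therefore contributes to $\Gamma$ about its $z$-volume divided by $R^2\alpha$.

Let $D_0>0$. Slicing in $(z_1,z_3)$ instead of $(z_1,z_2)$ gives $|dB/dz_1|\gtrsim RD$. So the part with $D\ge D_0$ has volume $O(\alpha\beta/D_0)$. The part with $D\le D_0$ has volume $O(RD_0\alpha)$. Their contributions to $\Gamma$ are, respectively,
$$O(L^{-3}R/D_0)\qquad\text{and}\qquad O(D_0/R).$$
Thus Region II contributes $O(L^{-3})$. Taking $D_0=RL^{-3/2}$ shows that Region III contributes $O(L^{-3/2})$. If $L^3\lesssim R$, this is also $O(R^{1/2}L^{-3})$.

If $L^3/R$ is sufficiently large, then $P_1=E-A\ge\omega^2/2$ by (5). In Region III, Lemma 9 gives $R^{-1}\lesssim L^{-3}+m_2$, hence $R^{-1}\lesssim m_2\lesssim(D/R)^2$. So $D\gtrsim R^{1/2}$ throughout the region, and its contribution is $O(R^{1/2}L^{-3})$. ∎

We now use Bourgain's summation argument [Bo]. Suppose $0\le f\lesssim\sum f_\Lambda$, where $\Lambda$ runs over a geometric progression of fixed ratio, and
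$$\|f_\Lambda\|_p^p\lesssim C_*\Lambda^{p-p_0}$$
for one $p$ on each side of $p_0$. Then $|\{f>\tau\}|\lesssim C_*\tau^{-p_0}$. To see this, apply Minkowski's and Chebyshev's inequalities to the terms $\Lambda\le\tau$ with the larger $p$, and to the other terms with the smaller $p$.

*The exponent $4$.* Take $\theta=\pm1/(2d)$. Since $\mu$ increases with $\theta$, (10) and Lemma 10 give
$$\|X_{R,\delta}\|_p^p\lesssim\alpha^{-\theta}R^{-1/2}=(t^{1/2}\delta)^{p-4}R^{-1/2}.$$
Sum over $R$ and take $\Lambda=t^{1/2}\delta$. Proposition 7 gives $|\{F>\tau\}|\lesssim\tau^{-4}$.

*The exponent $p_*$.* Let $p$ be close to $p_*$ and put $C_*=t^{(p_*-4)/6}$.

For $d=2$, fix $L$ and sum over $R$. By (9) and Lemma 11, $\sum_R(R^{-1}\Gamma)^{1/p}\lesssim L^{-3/p}$. So (12) gives
$$\Big\|\sum_{t^{1/3}R\delta=L}X_{R,\delta}\Big\|_p^p\lesssim t^{\theta/3}L^{2\theta-3}=C_*(t^{1/6}L)^{p-7}.$$

For $d\ge3$, fix $R$ and sum over $L$. In the nonresonant cases Lemma 11 gives $\sum_L(L^{2\theta}\Gamma)^{1/p}\lesssim1$. Hence
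$$\|X_R\|_p^p\lesssim t^{\theta/3}R^{(d-2)\theta-1}=C_*\big(t^{1/6}R^{(d-2)/2}\big)^{p-p_*}.\tag{15}$$
In the resonant case the bound for the sum is dominated by $L\asymp R^{1/3}$, and
$$\|X_R\|_p^p\lesssim t^{\theta/3}R^{5\theta/3-3/2}=C_*(t^{1/6}R^{5/6})^{p-29/5}.$$
In every case $|\{F>\tau\}|\lesssim C_*\tau^{-p_*}$. By §2.1, the two weak-type bounds pass to $G_t$. This proves the upper bound in Theorem 1.

## 5. The supremum norm

### 5.1 The general bound

We always have $X_R\lesssim t^{1/2}R^{d/2-2}$. Summing over $R\le t^{1/3}$ gives $F\lesssim t^{(d-1)/6}$ for $d\ge5$, and $F\lesssim t^{1/2}\log t$ for $d=4$.

### 5.2 Dimensions two and three

Assume $X_{R,\delta}(v)\ne0$, and let $k\in S$ come from a point of a flat interval. If $R\le R_0$, then Lemma 8 and compactness give $t\delta^{d+2}\lesssim1$. So $X_R\lesssim t^{1/4}$ for $d=2$ and $X_R\lesssim t^{3/10}$ for $d=3$. Now let $R>R_0$.

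For $d=2$, (5) and (9) give
$$X_{R,\delta}\lesssim t^{1/6}L\lesssim t^{1/6}\min(R^{1/3},t^{1/3}/R).$$
Summing over $R$ gives $F\lesssim t^{1/4}$.

Let $d=3$. If $L\le L_0$, then $X_{R,\delta}\lesssim t^{1/6}R^{1/2}$. Otherwise we use the three regions.

*Region I.* Here $X_{R,\delta}\asymp t^{1/6}L|z_3|^{1/2}$. Suppose first that $|A'|\ge\omega^2/2$. Then $|A'|\asymp|z_3|$, and (8) gives
$$|z_3|\lesssim|A|+|Q|\lesssim RL^{-3}+R^{-2}|z_3|^3.$$
The last term is at most $\eta_0^2|z_3|$ and can be absorbed. Hence $X_{R,\delta}\lesssim t^{1/6}R^{1/2}$.

If $|A'|<\omega^2/2$, then $z_3$ lies in a fixed compact subset of $(2,\infty)$, so $f_2(z_3)\asymp f_3(z_3)\asymp1$. Eliminating $Q$ from (8) gives $1\lesssim|P_2|+R^{-2}|P_3|$. By (6), $\delta\lesssim t^{-1/4}R^{-1/2}$. Since also $\delta\lesssim R^{-2}$,
$$X_{R,\delta}\lesssim\min(t^{1/4}R^{1/2},\,t^{1/2}R^{-1}).$$

*Region II.* The vector $Z=z/R$ lies in a fixed compact set on which all $Z_j\ne0$ and the $|Z_j|$ are not all equal. At each point of this set, some odd polynomial of degree at most five vanishes at exactly two of the $Z_j$. So the three sums $\sum\lambda_jZ_j^{2m-1}$, $m=1,2,3$, have no common zero there. The left side of (6) is therefore $\gtrsim R$. Hence $\delta\lesssim t^{-1/4}R^{-5/4}$ and $X_{R,\delta}\lesssim t^{1/4}R^{1/4}$.

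*Region III.* By Lemma 9 and (6), $\omega^2\le A+P_1\lesssim t^{-1}(R\delta)^{-4}$. Therefore
$$X_{R,\delta}\lesssim t^{1/2}\delta R^{3/2}\lesssim\min(t^{1/4}R^{1/2},\,t^{1/2}R^{-1/2}).$$

Summed over $R\le t^{1/3}$, Region III gives $O(t^{3/8})$ and all other cases give $O(t^{1/3})$. Thus $F\lesssim t^{d/2-\sigma}$ for every $d\ne4$.

### 5.3 Dimension four

Take $v=x/t\in\mathcal V$ with $x\in\mathbb Z^4$, and put $\Delta=\max\nu_j-\min\nu_j$. Since $\max\rho_j=\rho+u\Delta$,
$$\int_{I_R}w\,du\lesssim(1+R^2\Delta)^{-1/4}.$$
Fix a small $\eta_2>0$ and let $\mathcal R=\{R:R_0<R\le t^{1/3},\ R^2\Delta\le\eta_2\}$. The intervals $I_R$ with $R\notin\mathcal R$, together with $\{\rho<h\}$, contribute $O(t^{1/2})$ to $F$.

On $I_R$, Lemma 5(a) gives $a_\pm=1+O(R^3/t)$, and these errors are summable. Put $\tilde\varphi=\varphi\prod_j(2\pi\lambda_j/\sqrt u)^{-1/2}$ and $\Theta_\varepsilon=\sum\varepsilon_j\vartheta_j$. Then (1) gives
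$$t^{-1/2}F(v)=\Big|\sum_{R\in\mathcal R}\sum_\varepsilon Y_{R,\varepsilon}\Big|+O(1),\qquad Y_{R,\varepsilon}=e^{-\frac{i\pi}4\sum\varepsilon_j}\int_{I_R}e^{it\Phi_0+i\Theta_\varepsilon}w\tilde\varphi\,du.$$
By Lemma 6, $|Y_{R,\varepsilon}|\lesssim R^2\delta$, where $\delta$ is the length of a flat interval for $g_\varepsilon$ in $I_R$.

For $R\in\mathcal R$, all ratios $\rho_i/\rho_j$ are close to $1$. So if $\varepsilon\cdot\lambda\ne0$, then $|A|\gtrsim R$, which gives $\delta\lesssim(tR)^{-1/2}$ and $|Y_{R,\varepsilon}|\lesssim(R^3/t)^{1/2}$. These terms sum to $O(1)$.

Only signs with $\varepsilon\cdot\lambda=0$ remain. If there are none, $F\lesssim t^{1/2}$. Otherwise exactly one of the two cases below occurs. In both we use
$$\Theta_\varepsilon=tu^{-1/2}\sum_j\varepsilon_j\lambda_j\Psi(\rho_j),\qquad\Psi(r)=\sqrt r-\sqrt{1-r}\,\arcsin\sqrt r,\tag{16}$$
where $r^{-3/2}\Psi(r)$ is analytic at $0$.

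*One coupling is the sum of the other three.* Say it is $\lambda_1$. The remaining signs are $\pm\varepsilon$ with $\varepsilon=(1,-1,-1,-1)$. Their prefactors are $\pm i$, so the two terms combine to give a factor $\sin\Theta_\varepsilon$.

In the notation of Lemma 9, $\xi_j=u(\nu_1-\nu_j)/\rho_1$. Hence on $I_R$
$$tR^{-3}(|m_1|+m_2)\asymp Z_R:=Z'/R+Z''R,$$
where $Z',Z''\ge0$ do not depend on $R$. Taylor expansion of (16) about $\rho_1$ gives $|\Theta_\varepsilon|\lesssim Z_R$. On a flat interval, Lemma 9 and (6) give $Z_R\lesssim(R^2\delta)^{-4}$. Therefore
$$|Y_{R,\varepsilon}+Y_{R,-\varepsilon}|\lesssim\min(Z_R,Z_R^{-1/4}).$$
Since $Z_R$ is comparable to the maximum of two geometric sequences, the sum over $R$ is $O(1)$. Again $F\lesssim t^{1/2}$.

*Two couplings have the same sum as the other two.* Every remaining $\varepsilon$ has $\sum\varepsilon_j=0$, so all prefactors equal $1$. Choose $x_j=\lfloor t\lambda_j/\sqrt M\rfloor$. Then $\rho_j=1-u/M+O(1/t)$, so $\mathcal R$ contains all dyadic $R\in(R_0,t^{1/3}]$. By (16), $\Theta_\varepsilon=O(1/R)$, so we may drop $\Theta_\varepsilon$ at a total cost $O(1)$.

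On $I_R$ we have $|\Phi_0'|\asymp R^{-2}$ and $\Phi_0-\Phi_0(M)=O(R^{-4})$. For $R\le t^{1/4}$, integration by parts bounds the integral by $O(R^4/t)$. For $R>t^{1/4}$ the integral equals
$$e^{it\Phi_0(M)}\int_{I_R}w\tilde\varphi\,du+O(t/R^4).$$
The last integral is nonnegative, and is $\gtrsim1$ when $2R\le t^{1/3}$. Hence $F(v)\gtrsim t^{1/2}\log t$, which matches §5.1.

## 6. The lower bound in Theorem 1

Say that a function has a *fold* at a point if its Hessian there has a one-dimensional kernel, along which its third derivative is nonzero.

**Lemma 12.** Let $\phi(\xi,q)$ and $b(\xi,q)$ be smooth near $(\xi_0,q_0)\in\mathbb R^n\times\mathbb R^m$, with $\phi$ real. Suppose that $\phi(\cdot,q_0)$ has a fold at $\xi_0$ and that $b(\xi_0,q_0)\ne0$. Let $\chi$ be smooth with sufficiently small support and $\chi(\xi_0)=1$. For $q$ near $q_0$, large $N$ and $1\le\tau\le N^{1/6}$,
$$\Big|\int e^{i(x\cdot\xi-N\phi(\xi,q))}b\chi\,d\xi\Big|\gtrsim\tau N^{-n/2}$$
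on a set of $x\in\mathbb R^n$ of measure $\gtrsim N^n\tau^{-4}$.

*Proof.* Put $x=Nv$ with $v$ near $\nabla\phi(\xi_0,q_0)$. We use the uniform Airy expansion [H, Theorems 7.7.18 and 7.7.19]. In suitable coordinates, $v\cdot\xi-\phi$ is $z^3/3+\ell z+\ell_0$ plus a nondegenerate quadratic form in the other variables, and the integral equals
$$N^{-\frac n2+\frac16}e^{iN\ell_0}\big[b_0\operatorname{Ai}(N^{2/3}\ell)+b_1N^{-1/3}\operatorname{Ai}'(N^{2/3}\ell)+O(N^{-1})\big].$$
Here $\ell,\ell_0,b_0,b_1$ are smooth in $(v,q)$, with $\ell=0$ and $b_0\ne0$ at the base point. Applying $\partial_z\nabla_v$ to the normal form there gives $\nabla_v\ell=\partial_z\xi\ne0$.

Restrict to $-c_0\tau^{-4}\le\ell\le0$ with $c_0$ small, and put $Y=c_0N^{2/3}\tau^{-4}$. On a fixed proportion of $[-Y,0]$ we have $|\operatorname{Ai}|\gtrsim(1+Y)^{-1/4}$. Since $|\operatorname{Ai}'|\lesssim(1+Y)^{1/4}$, the other terms are smaller by a factor $O(c_0^{1/2}+N^{-1/3})$. Finally, $N^{1/6}(1+Y)^{-1/4}\gtrsim\tau$. ∎

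For $\eta\in C_c^\infty(\mathbb R^d)$ and $x\in\mathbb R^d$ put
$$\tilde I(x)=(2\pi)^{-d}\int_{\mathbb R^d}e^{i(k\cdot x-t\gamma)}\eta\,dk=\sum_{m\in\mathbb Z^d}G_t(m)\check\eta(x-m).\tag{17}$$

**Proposition 13.** For $1\le\tau\le t^{d/2-\sigma}$ there is $\eta$, supported in a fixed ball and with $\|\check\eta\|_{L^1}\lesssim1$, such that $|\tilde I|\gtrsim\tau t^{-d/2}$ on a set of measure $\gtrsim t^d\mathcal N(\tau)$.

*Proof.* On the axis $k=(k_1,0,\dots,0)$ the Hessian of $\gamma$ is diagonal. Its entries are $\lambda_1c_1A/\gamma^3$ and $\lambda_j/\gamma$ for $j\ge2$. There $A=\omega^2+2\lambda_1-\lambda_1z_1$ has a simple zero in $(0,\pi/2)$. So $\gamma$ has a fold, and Lemma 12 covers $\tau\le t^{1/6}$.

For larger $\tau$ we use affine coordinates $(y,\xi)\in\mathbb R\times\mathbb R^{d-1}$ centred at a point $k^0$. Let $\tilde\gamma$ be $\gamma$ minus its affine Taylor part at $k^0$, and suppose $\partial_y^2\tilde\gamma(0)\ne0$. Let $\psi(\xi,a)$ be the local critical value of $y\mapsto\tilde\gamma(y,\xi)-ay$.

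In each case we find weights $r_0$ for $a$ and $r_i$ for $\xi_i$ with the following property. Up to a function of $a$ alone, $\psi$ is a polynomial $\Pi$ of weight one plus terms of higher weight, and $\Pi(\cdot,a_0)$ has a fold for some $a_0$.

*The case $d=2$.* Let $K_3$ be the set of points where $D^2\gamma$ is singular and $\gamma$ has no fold; thus $V_3=\nabla\gamma(K_3)$. We use the following facts from [BG, Lemma 2.1, Proposition 5.1 and Lemma 5.9]. The Hessian never has rank zero, and $K_3$ consists of four points. At each of them, with $\xi$ along the kernel,
$$\tilde\gamma=a_1y^2+a_2y\xi^2+a_3\xi^4+\cdots,\qquad a_1\ne0,\quad a_2^2\ne4a_1a_3.$$
The omitted terms have weight above one when $y,\xi$ have weights $\frac12,\frac14$.

We also need $a_2\ne0$, which is equivalent to $\nabla\det D^2\gamma\ne0$ at the point. We have $\det D^2\gamma=\lambda_1\lambda_2c_1c_2A/E^2$, and
$$c_1c_2A=Mc_1c_2-\lambda_1c_2(1+c_1^2)-\lambda_2c_1(1+c_2^2).$$
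At a zero with $c_1c_2\ne0$, some $s_j$ is nonzero, so $\nabla A\ne0$ by (4). At any other zero, $c_1=c_2=0$ and the linear part is nonzero. This proves $a_2\ne0$.

Take $k^0\in K_3$ and $(r_0,r_1)=(\frac12,\frac14)$. Then
$$\Pi=q_4\xi^4+q_2a\xi^2,\qquad q_4=a_3-\frac{a_2^2}{4a_1}\ne0,\quad q_2=\frac{a_2}{2a_1}\ne0.\tag{18}$$
It has a fold at $\xi=1$ when $a=-6q_4/q_2$.

*The nonresonant cases with $d\ge3$.* Take $k^0=(\frac\pi2,\dots,\frac\pi2)$ and write $\zeta=k-k^0=yn+\xi$, where $\lambda\cdot n=1$ and $\xi\in\lambda^\perp$. Since $E=M+2\sum\lambda_j\sin\zeta_j$,
$$\sqrt M\,\tilde\gamma=-\frac{y^2}{2M}+\frac{y^3}{2M^2}-\frac16\sum\lambda_j\zeta_j^3+O(|y||\zeta|^3+|\zeta|^5).\tag{19}$$
We suppress the factor $\sqrt M$, which only rescales $a$ and $\psi$. With all weights equal to $\frac13$,
$$\Pi=-\tfrac16\sum\lambda_j(\xi_j-Man_j)^3.$$
The cubic $\sum\lambda_je_j^3$ does not vanish identically for $e\in\lambda^\perp$. Otherwise its gradient would be parallel to $\lambda$ there, which fails at a nonzero $e$ with a zero coordinate. Choose $e\in\lambda^\perp$ with all $e_j\ne0$ and $\sum\lambda_je_j^3\ne0$. At the point where $\xi_j-Man_j=1/e_j$ for all $j$, the Hessian of $\Pi$ on $\lambda^\perp$ has kernel $\mathbb Re$. This point is a fold.

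*The resonant case.* Say $\lambda_1=\lambda_2+\lambda_3$. In (19) write
$$\zeta=yn+\xi_1(1,-1,-1)+\xi_2(0,\lambda_3,-\lambda_2).$$
Give $y,\xi_1,\xi_2$ the weights $\frac12,\frac14,\frac38$. Then
$$\sqrt M\,\tilde\gamma=-\frac{y^2}{2M}-\frac12y\xi_1^2+\frac12\lambda_1\lambda_2\lambda_3\,\xi_1\xi_2^2+\text{terms of higher weight}.$$
This is a $D_5$ singularity. With $(r_0,r_1,r_2)=(\frac12,\frac14,\frac38)$,
$$\Pi=\tfrac M2\big(a+\tfrac12\xi_1^2\big)^2+\tfrac12\lambda_1\lambda_2\lambda_3\,\xi_1\xi_2^2.$$
It has a fold at $\xi=(1,0)$ when $a=-3/2$.

*Rescaling.* Let $D_\epsilon\xi=(\epsilon^{r_i}\xi_i)_i$ and $r=\sum_{i\ge1}r_i$. Take $\eta=\chi_0(y)\chi(D_\epsilon^{-1}\xi)$, where $\chi_0$ is a fixed cutoff near $0$ and $\chi$ is a fixed cutoff near the fold of $\Pi(\cdot,a_0)$. The norm $\|\check\eta\|_{L^1}$ does not depend on $\epsilon$.

Write the component of $x-t\nabla\gamma(k^0)$ dual to $y$ as $t\epsilon^{r_0}a$, with $a$ near $a_0$. Apply stationary phase in $y$ and substitute $\xi\mapsto D_\epsilon\xi$. Up to a constant, a unimodular factor and a rapidly decreasing error, $\tilde I$ becomes $t^{-1/2}\epsilon^r$ times an integral as in Lemma 12. In that integral $n=d-1$, $N=t\epsilon$, and
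$$\phi=\epsilon^{-1}\big[\psi(D_\epsilon\xi,\epsilon^{r_0}a)-\psi(0,\epsilon^{r_0}a)\big].$$
This phase is smooth in $(\xi,a,\epsilon^{1/24})$. At $\epsilon=0$ it equals $\Pi$ up to a function of $a$. By Borel's lemma, the amplitude can be taken smooth in these variables and $1/t$, and it is nonzero at the base point.

Apply Lemma 12 at its top level $N^{1/6}$ and integrate over $a$. For $C/t\le\epsilon\le1/C$ we obtain
$$|\tilde I|\gtrsim t^{-d/2}\cdot t^{1/6}\epsilon^{-\varkappa_1}\quad\text{on a set of measure}\ \gtrsim t^d\cdot t^{-2/3}\epsilon^{\varkappa_2},$$
where $\varkappa_1=\frac d2-\frac23-r$ and $\varkappa_2=d-\frac53+r_0-r$. In the three cases, $(\varkappa_1,\varkappa_2)$ equals
$$\Big(\frac1{12},\frac7{12}\Big),\qquad\Big(\frac{d-2}6,\frac{2d-3}3\Big),\qquad\Big(\frac5{24},\frac{29}{24}\Big).$$
In each case $\varkappa_2=p_*\varkappa_1$ and $\frac16+\varkappa_1=\frac d2-\sigma$. So $\tau=t^{1/6}\epsilon^{-\varkappa_1}$ covers $[t^{1/6},t^{d/2-\sigma}]$ up to constant factors, and $t^{-2/3}\epsilon^{\varkappa_2}=\mathcal N(\tau)$. ∎

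We now transfer this to $G_t$. Since $\eta$ is supported in a fixed ball, $\check\eta$ is unchanged by convolution with a fixed Schwartz function. Hence $\sup_x\sum_m|\check\eta(x-m)|\lesssim1$.

Put $s=c\tau t^{-d/2}$ with $c$ small. On the set in Proposition 13, the terms of (17) with $|G_t(m)|\le s$ contribute at most half of $|\tilde I|$. Integrating the other terms gives
$$\sum_{|G_t|>s}|G_t|\gtrsim s\,t^d\mathcal N(\tau).$$
By the upper bound in Theorem 1, the terms with $|G_t|>Ks$ contribute $O(K^{-3}s\,t^d\mathcal N(\tau))$ to this sum. Taking $K$ to be a large constant gives $\#\{|G_t|>s\}\gtrsim t^d\mathcal N(\tau)$. Theorem 1 is proved. ∎

## 7. The remaining proofs

**Proof of Theorem 2.** Bounded ranges of $t$ are harmless, since there $\|G_t\|_1\lesssim1$ and $\|G_t\|_2=1$. The case $p=\infty$ follows from Section 5 and the lower bound in Theorem 1 at $\tau_{\max}=t^{d/2-\sigma}$.

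For finite $p$,
$$\|G_t\|_p^p=p\,t^{d-dp/2}\int_0^\infty\tau^{p-1}n_t(\tau)\,d\tau,$$
and
$$\int_1^{\tau_{\max}}\tau^{p-1}\mathcal N(\tau)\,d\tau\asymp\begin{cases}1,&p<4,\\ \log t,&p=4,\\ t^{(p-4)/6},&4<p<p_*,\\ t^{(p_*-4)/6}\log t,&p=p_*,\\ t^{(p_*-4)/6}\tau_{\max}^{p-p_*},&p>p_*.\end{cases}$$
Together with Theorem 1, this gives all the lower bounds, because $\kappa=d+\frac{p_*-4}6-p_*(\frac d2-\sigma)$.

For the upper bounds, apply the same computation to $F$. We have $|\mathcal V|\lesssim1$ and $|\{F>\tau\}|\lesssim\mathcal N(\tau)$, and Section 5 bounds $\sup F$.

The only remaining case is $d=4$, $5<p<\infty$, where that supremum may contain a logarithm. Choose $p_1\in(5,p)$ close to $5$. By (15) and $X_R\lesssim t^{1/2}=\tau_{\max}$,
$$\|X_R\|_p^p\lesssim t^{1/6}\tau_{\max}^{p-5}\,(R/t^{1/3})^{p_1-5}.$$
The sum of the norms over $R\le t^{1/3}$ is geometric, so no logarithm appears. ∎

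**Proof of Theorem 3.** Put $v=x/t$. For large $|v|$ the integral decays rapidly. By compactness and a partition of unity, we may therefore work near one point $(k^0,v^0)$. Nonstationary and nondegenerate points contribute $O(t^{-1})$, which is acceptable.

At a degenerate critical point, apply stationary phase in $y$ as in Section 6. In dual coordinates centred at $v^0$, the remaining phase is $v_2\xi-\psi(\xi,v_1)$. By Levinson's theorem [H, Theorem 7.5.13], a smooth change of variable reduces it, up to sign and a function of $v$, to
$$f=z^3+b(v)z\quad\text{at a fold},\qquad f=z^4+a(v)z^2+b(v)z\quad\text{at a point of }K_3.$$
The $v_2$ derivative of the phase is $\xi$. At a point of $K_3$, its $v_1$ derivative at $v^0$ is $-q_2\xi^2+O(\xi^3)$ by (18). Comparing Taylor coefficients shows that $\nabla b\ne0$ in the first case, and that $(a,b)$ are local coordinates in the second.

By Lemma 6(b) with $g=f'$, the contribution is $O(t^{-1/2}\delta)=O(t^{-1}\alpha^{-1/2})$. Here $\alpha=t^{-1}\delta^{-2}$, and at some point $z$
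$$|f^{(m)}(z)|\le\alpha\delta^{2-m},\qquad1\le m\le4.$$

For the cubic, this gives $\delta\le\alpha$ and $|z|\le\alpha$. Hence $\delta\le t^{-1/3}$ and $d_2\lesssim|b|\lesssim\alpha^2$. The contribution is $O(\min(t^{-5/6},t^{-1}d_2^{-1/4}))$.

For the quartic, we get $\delta^2\le\alpha$, that is $\delta\le t^{-1/4}$, and $|z|\le\alpha/\delta$. Moreover
$$a=\tfrac12f''-6z^2,\qquad b=f'-zf''+8z^3.$$
Thus $d_3\lesssim|a|+|b|\lesssim\alpha+z^2\lesssim(t\delta^3)^{-2}$. This proves the first two bounds.

If $z^2\le\alpha$, then $d_3\lesssim\alpha$, which gives $t^{-1}d_3^{-1/2}$. Otherwise put $z'=z(1-f''/(12z^2))^{1/2}$. The point $(-6z'^2,8z'^3)=(a,8z'^3)$ lies on the caustic, so
$$d_2\lesssim|b-8z'^3|\lesssim|f'|+\alpha^2/|z|\lesssim\alpha^2/|z|.$$
Since $d_3\lesssim z^2$, we obtain $\alpha^{-1/2}\lesssim d_2^{-1/4}d_3^{-1/8}$. ∎

**Proof of Corollary 4.** Take $t\ge0$ and write $\mathcal D_p(t)=\|G_t\|_p$. Fix $3<p_0<\min(s,4)$. Then $\||q|^s\|_1\le\|q\|_{p_0}^s$. By Theorem 2, $\mathcal D_{p_0}(t)^s\lesssim(1+t)^{-(p_0-2)}$, and $p_0-2>1$. Each $\mathcal D_p$ with $p\ge2$ is comparable to $(1+t)^{-a}$ with $0\le a\le3/4$, times a logarithmic factor when $p=4,7$. Hence
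$$\int_0^t\mathcal D_p(t-t')\,\mathcal D_{p_0}(t')^s\,dt'\lesssim\mathcal D_p(t).$$
For $p=p_0$, this makes Duhamel's map a contraction on a small ball in the norm $\sup_t\|q(t)\|_{p_0}/\mathcal D_{p_0}(t)$. Applying Duhamel's formula once more to the fixed point gives the estimate for every $p\ge2$. ∎
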